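# Querying Inconsistent Knowledge Bases with Keys: A Complexity Dichotomy for Classical and Optimal Repairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which queries can be answered in polynomial time over an inconsistent knowledge base whose ontology consists of key constraints, such as the functionality axioms of DL-Lite. For every set of keys and every self-join-free conjunctive query, we prove that entailment in all repairs is either in P or coNP-complete, and that one can decide which case holds. This extends the dichotomy of Koutris and Wijsen from one key per relation to arbitrarily many, and hence to all schemas in Boyce–Codd normal form. With several keys, the tractable side contains matching problems, which we solve by a new algorithm based on local exchanges. We also determine the boundary of tractability when facts are prioritized and only Pareto-, globally- or completion-optimal repairs are considered. The boundary is the same for all three notions, and it excludes queries that are tractable without priorities.

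## 1 Introduction

A standard way to query data that contradicts its constraints is to accept the answers that hold in every *repair*, that is, in every maximal consistent subset of the data. This is known as consistent query answering in databases (Arenas, Bertossi, and Chomicki 1999) and as the AR semantics in ontology-mediated query answering (Lembo et al. 2010). When some facts are preferred to others, one can restrict attention to the optimal repairs of Staworko, Chomicki, and Marcinkowski (2012).

Bienvenu and Bourgaux (2020) studied optimal repairs of DL-Lite knowledge bases (KBs) and found query entailment intractable for each notion of repair. Such results show that *some* ontology and query are hard. A user with a particular ontology and query needs to know whether that pair is hard.

The best-known answer to this finer question is due to Koutris and Wijsen (2017). If each relation has one key and there are no priorities, every self-join-free conjunctive query is either in P or coNP-complete. The restriction to one key already excludes a role that is both functional and inverse functional. For several keys, Koutris and Wijsen (2020) characterized first-order rewritability, but to our knowledge the boundary of polynomial time has remained open. Repairs no longer consist of independent choices in this setting: with two keys, they are the maximal matchings of a bipartite graph.

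Our first contribution is a dichotomy for arbitrary sets of keys. We identify two obstructions of bounded size, *linked forks* and *strong cycles*. Entailment is coNP-complete if one of them exists, and is in P otherwise.

Our second contribution is the algorithm behind the tractable side. It works on *token systems*, in which removing one query match by a local exchange creates at most one new match. Several matching problems and key choices may interact in such a system. We prove that in a minimal unsolvable system the interaction is limited enough for known algorithms to apply.

Our third contribution is the corresponding classification for the three kinds of optimal repair. All proofs appear in the appendix.

## 2 Preliminaries

**Syntax.** A KB $\langle\mathcal T,\mathcal A\rangle$ has a finite set $\mathcal A$ of facts over relations of any arity, and an ontology $\mathcal T$ that assigns to each relation a set of *keys* (sets of positions). Distinct constants denote distinct objects. Two facts *conflict* if they are distinct, use the same relation, and agree on a key. A set without conflicts is *consistent*. For binary relations, unary keys are the functionality axioms of DL-Lite$_{\mathcal F}$ (Calvanese et al. 2007).

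**Repairs.** An *S-repair*, or simply repair, is a maximal consistent subset of $\mathcal A$. A *priority* $\succ$ is an acyclic relation between conflicting facts. Let $M$ be a repair, and let $M'\ne M$ range over the consistent subsets of $\mathcal A$. Then $M$ is:

- a *P-repair* (Pareto-optimal) if no $M'$ has a fact in $M'\setminus M$ that is preferred to all of $M\setminus M'$;
- a *G-repair* (globally-optimal) if there is no $M'$ such that each fact of $M\setminus M'$ is less preferred than some fact of $M'\setminus M$;
- a *C-repair* (completion-optimal) if it results from greedily adding the facts in some linear order extending $\succ$.

C-repairs are G-repairs, and G-repairs are P-repairs. Recognizing P- and C-repairs is in P, and recognizing G-repairs is in coNP (Staworko, Chomicki, and Marcinkowski 2012). If $\succ$ compares numerical scores, all three notions give the repairs obtained by adding a maximal set of facts of each score in turn (Bourgaux 2016; Livshits and Kimelfeld 2017).

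**Queries.** We consider Boolean conjunctive queries in which no relation occurs twice. Constants and repeated variables are allowed. For $X\in\{S,P,G,C\}$, *X-AR entailment* asks whether the query holds in every X-repair. We measure data complexity, so the ontology and query are fixed.

**Known algorithms.** We use two published algorithms.

First, a maximum-weight independent set of a claw-free graph can be computed in polynomial time (Minty 1980; Nakamura and Tamura 2001).

Second, suppose that each relation has one key. Draw an edge from an atom $F$ to another atom $G$ if some connected set of variables meets both and avoids the closure of $\mathrm{key}(F)$ under the key dependencies of the atoms other than $F$. Call the edge *weak* if the dependencies of all atoms imply $\mathrm{key}(F)\to\mathrm{key}(G)$. If every edge on a directed cycle is weak, then S-AR entailment is in P (Koutris and Wijsen 2017).

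Throughout, connectivity of variables refers to the graph joining two variables when they occur in a common atom.

## 3 Querying Inconsistent KBs with Keys

We first merge the ontology and the query into one object.

**Definition 1 (Pattern).** A *pattern* $Q$ is a finite set of atoms. Each atom $R$ has a set $U_R$ of variables and a nonempty antichain of keys $K\subseteq U_R$. Some atoms are declared *reliable*. Put $V=\bigcup_R U_R$.

An *$R$-fact* assigns values to $U_R$. A *valuation* $\theta$ assigns values to $V$, and $\theta_R$ is its restriction to $U_R$. An *instance* is a finite set of facts with no conflict in a reliable atom. A *match* is a valuation all of whose facts belong to the instance.

The pattern of $(\mathcal T,q)$ is obtained as follows. Keep only minimal keys, using the set of all positions if there is no key. Replace each occurrence of a constant by a new variable $z$, and add a reliable atom on $\{z\}$ with key $\emptyset$. Replace each repetition of a variable $x$ within an atom by a new variable $x'$, and add a reliable atom on $\{x,x'\}$ with keys $\{x\}$ and $\{x'\}$.

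**Lemma 2.** *For each $X$, X-AR entailment for $(\mathcal T,q)$ and for its pattern are polynomial-time equivalent.*

An $R$-fact *kills* the facts it conflicts with, and it kills $\theta$ if it kills $\theta_R$. A *refutation* is a consistent subset of the instance that kills every match. S-AR entailment fails exactly when a refutation exists.

We use the following terminology.

- For facts or valuations $o,o'$, the set $\mathrm{ag}(o,o')$ consists of the variables on which they agree. They *share* the keys contained in it.
- A set $Y\subseteq V$ is *closed under* an atom $G$ if it contains $U_G$ whenever it contains a key of $G$. The least superset of $Z$ closed under all atoms other than $R$ is $\Gamma_R(Z)$.
- Two valuations are *$R$-compatible* if their agreement set is closed under all atoms other than $R$. Equivalently, their facts can conflict only in $R$.
- $J_R$ is the set of variables of $R$ that occur in another atom. A key of $R$ is *useful* if it does not contain $J_R$.
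- A *context* for $R$ is a consistent set of facts of the other atoms. Pairwise $R$-compatible valuations determine one. An $R$-fact *joins* a context if together they have a match, and *dangles* otherwise.

The next definition describes two ways in which killing one match can obstruct killing another.

**Definition 3 (Steps).** Let $R$ be an unreliable atom and let $\theta,\theta'$ be $R$-compatible.

- A *choice* is a tuple $(\theta,\theta',f,h)$ where $f=\theta'_R$ and $h=\theta_R$ conflict.
- A *contest* is a tuple $(\theta,\theta',f,h)$ where $f,h$ are conflicting $R$-facts that dangle in the context of $\theta,\theta'$, the fact $f$ kills $\theta$ but not $\theta'$, and $h$ kills $\theta'$ but not $\theta$.

An *$R$-step* is a choice, or a contest in which $\theta_R$ and $\theta'_R$ do not conflict. The *scope* of a choice or contest is the set of keys of $R$ shared by $f$ and $\theta$. Its *region* is the connected component of $V\setminus\mathrm{ag}(\theta,\theta')$ that meets $U_R$.

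**Definition 4 (Strong cycle).** An atom $R$ *attacks* $G\ne R$ if the region of some $R$-step meets $U_G$. A *strong cycle* consists of atoms $R,G$ that attack each other, a set $Z$ that is $U_G$ or a key of $R$, and an $R$-step whose region meets $U_G$ and whose scope has no key contained in $\Gamma_R(Z)$.

**Definition 5 (Linked fork).** A *fork* consists of pairwise $R$-compatible valuations $\theta_0,\theta_1,\theta_2$ and $R$-facts $f,h_1,h_2$ dangling in their context, such that $(\theta_0,\theta_i,f,h_i)$ is a contest for $i=1,2$, and $h_1,h_2$ do not conflict. We allow $h_1=h_2$.

The fork is *linked* if there is a contest $(\sigma,\sigma',k,k')$ of $R$ such that:

- (a) no two of $\theta_0,\theta_1,\theta_2$ share a key in its scope;
- (b) $\sigma,\sigma'$ share no key that one of $f,h_1,h_2$ shares with some $\theta_i$.

An *obstruction* is a strong cycle or a linked fork.

**Example 6.** Let the roles $R,S$ be functional and inverse functional. All variables below are existentially quantified.

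- $R(x,y)\wedge A(x)$ has no obstruction. Every contest has scope $\{\{y\}\}$, and in every fork $\theta_1,\theta_2$ share $y$.
- $R(x,y)\wedge A(x)\wedge B(y)$ has a linked fork. Take valuations $(a,b),(a',b'),(a',b'')$, with $f=(a,c)$ and $h_1=h_2=(a',c)$. The first two valuations and the facts $(d,b),(d,b')$ link it.
- $R(x,y)\wedge S(x,y)$ has no obstruction. Refuting it means finding disjoint maximal matchings in two given bipartite graphs.

An atom with one key has no contests. When every atom has one key, the obstructions are therefore the strong two-cycles of Koutris and Wijsen.

**Lemma 7.** *Steps have the following properties.*

1. *If $P$ is the region of an $R$-step, then $V\setminus P$ is closed under all atoms other than $R$. Hence $P$ meets every key of each such atom that it meets. Resetting $\theta'$ to $\theta$ outside $P$ gives a* trimmed *step with the same scope and region, whose facts have only its two valuations as matches.*
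2. *The scope of a contest, or of a step whose region meets another atom, consists of useful keys.*
3. *Let $K$ be a useful key of $R$ and $K'$ another key. If $R$-compatible valuations agree on $K\cap K'$ but not on $K$, they have a contest with scope $\{K\}$.*

## 4 Complexity Analysis

### 4.1 Overview

Call an atom *contested* if it is unreliable and has at least two keys, at least one of which is useful. Table 1 summarizes the classification.

| Pattern | S-AR | P-AR, C-AR | G-AR |
|---|---|---|---|
| Has an obstruction | coNP-complete | coNP-complete | coNP-hard |
| No obstruction, some contested atom | in P | coNP-complete | coNP-hard |
| No obstruction, no contested atom | in P | in P | in P |

*Table 1: Data complexity of entailment. G-AR entailment is always in $\Pi^p_2$.*

### 4.2 Classical Repairs

Our main result is the following.

**Theorem 8.** *For every set of keys and every self-join-free Boolean conjunctive query, S-AR entailment is coNP-complete if the associated pattern has an obstruction, and is in P otherwise. The existence of an obstruction is decidable.*

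The lower bound assembles copies of an obstruction into a network of large girth. The upper bound is the subject of Sections 5 and 6.

### 4.3 Case of Optimal Repairs

**Theorem 9.** *Let $X\in\{P,G,C\}$. If the pattern has a contested atom, X-AR entailment is coNP-hard, even for priorities given by six scores. Otherwise, it is polynomial-time equivalent to S-AR entailment.*

Thus the first and third queries of Example 6 are tractable for classical repairs and intractable for every kind of optimal repair.

## 5 Token Systems

This section isolates the combinatorial problem to which we will reduce entailment.

**Definition 10.** A *token system* has a finite set of facts partitioned into *sorts*, a graph of conflicts between facts of the same sort, and a set of *items*, each containing one fact of each sort. Each sort is declared *simple* or *matching*. The conflict graph of a simple sort is a disjoint union of cliques.

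A fact *kills* an item if it conflicts with one of its facts. Two items *touch* if their facts in some sort are equal or conflict, and are *apart* otherwise. The following must hold, where the facts in (T2)–(T4) belong to a matching sort.

- **(T1)** Distinct items that touch conflict in a simple sort or in two matching sorts.
- **(T2)** Suppose $a,b,c$ are pairwise apart, $f$ kills $a$ but neither $b$ nor $c$, $h_1$ kills $b$, and $h_2$ kills $c$. If $h_1,h_2$ both conflict with $f$ and neither kills $a$, then they conflict with each other.
- **(T3)** No fact kills three pairwise apart items.
- **(T4)** Suppose $b$ is apart from $c$ and from $s$, and $h$ kills $b$ and $c$ but not $s$. If $g$ conflicts with $h$ and kills $s$ but not $b$, then $g$ kills $c$ or belongs to $c$.

A *refutation* of a set of items is a consistent set of facts killing all of them. A set of items is *tame* if no two conflict in a matching sort.

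**Theorem 11.** *Refutability of token systems is decidable in polynomial time, given an oracle for the following question: for a tame set $E$ and a set $F$ of simple facts containing those of $E$, does a subset of $F$ refute $E$?*

The central step is the next lemma. It allows the algorithm to conclude that a refutation exists before it has found one.

**Lemma 12.** *Every inclusion-minimal set of items without a refutation is tame.*

Tame sets lead to a covering problem, which we will also need for single atoms.

**Lemma 13.** *Let each vertex $f$ of a graph cover a set $\kappa(f)$ of at most two elements. Suppose there are no vertices $f,h_1,h_2$ and distinct elements $A,B,C$ such that*

$$A\in\kappa(f)\setminus(\kappa(h_1)\cup\kappa(h_2)),\quad B\in\kappa(h_1)\setminus\kappa(f),\quad C\in\kappa(h_2)\setminus\kappa(f),$$

*where $h_1,h_2$ are adjacent to $f$ and are equal or nonadjacent. Then an independent set covering all elements can be found in polynomial time whenever one exists.*

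## 6 Linking Queries and Token Systems

In this section, $Q$ has no obstruction. We begin with a single unreliable atom $R$.

**Lemma 14.** *Let $B,F$ be sets of $R$-facts such that, in some context, all facts of $B$ join and all facts of $F$ dangle. One can decide in polynomial time, without knowing the context, whether a consistent subset of $F$ kills all of $B$.*

Now consider the attack graph on the unreliable atoms. Let $\mathcal C$ be a strongly connected component with no incoming attack, and put $W=\bigcup_{R\in\mathcal C}U_R$. Given an instance, an *item* is an assignment $t$ on $W$ whose facts $t_R$, for $R\in\mathcal C$, are in the instance, and which extends to a match with every repair of the atoms outside $\mathcal C$.

**Lemma 15.** *The instance has a refutation if and only if a consistent set of its $\mathcal C$-facts kills all items.*

The *level* of a key $K$ of $R$ is $\Gamma_R(K)\cap U_R$. In a component with several atoms, levels are tightly constrained.

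**Lemma 16.** *Suppose $|\mathcal C|\ge2$ and $R\in\mathcal C$.*

1. *The keys of $R$ have a least level $\lambda_R$. Call the keys contained in $\lambda_R$* top *keys and the others* lower *keys.*
2. *Every key of $R$ is useful, and its closure under all atoms contains $W$.*
3. *If the valuations of an $R$-step differ on $\lambda_R$, its scope contains a top key.*

We can then replace each atom of $\mathcal C$ by two sorts. A matching sort chooses values on $\lambda_R$, and a simple sort chooses the remaining values.

**Theorem 17.** *If $|\mathcal C|\ge2$, deciding whether a consistent set of $\mathcal C$-facts kills all items reduces in polynomial time to refutability of a token system. The oracle of Theorem 11 for this system is computable in polynomial time.*

Induction on the number of unreliable atoms now gives the upper bound of Theorem 8.

**Theorem 18.** *S-AR entailment is in P for every pattern without an obstruction.*

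## 7 Related Work

The closest results are the classification for primary keys by Koutris and Wijsen (2017), sharpened to logarithmic space in 2019, and their characterization of first-order rewritability for multiple keys (2020). Our attacks extend theirs by contests. Lemma 15 adapts their frugal repairs, and Lemma 22 adapts their analysis of attack cycles. We use their tractability theorem as a subroutine. Chomicki and Marcinkowski (2002) had shown that two keys can make a single atom coNP-hard. Other extensions concern foreign keys (Hannula and Wijsen 2022) and combined complexity (Hannula 2026).

Kolaitis and Pema (2012) introduced claw-free graphs to this area, for two atoms with primary keys. Figueira et al. (2023) analyse primary keys by exchanging facts in minimal repairs. Padmanabha, Segoufin, and Sirangelo (2024) use a branching configuration for hardness, and bipartite matching for tractability, for two atoms with a self-join. With simple sorts only, (T1) is the extremality condition used in partial rejection sampling (Guo, Jerrum, and Liu 2019). The use of large girth to control unintended matches is familiar from Feder and Vardi (1998).

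For prioritized data, there are dichotomies for globally-optimal repair checking (Fagin, Kimelfeld, and Kolaitis 2015) and for uniqueness of Pareto-optimal repairs (Kimelfeld, Livshits, and Peterfreund 2017). These classify constraints, whereas we classify constraints together with queries. The hardness in Theorem 9 is close to that of greedy matching with ties (Deligkas, Mertzios, and Spirakis 2016). We give a direct reduction in the form we need.

## 8 Conclusion and Future Work

We have determined, assuming P $\ne$ NP, exactly which self-join-free conjunctive queries are tractable under keys, for classical repairs and for three kinds of optimal repair. The two boundaries differ at the contested atoms.

Our results do not cover self-joins, or functional dependencies outside Boyce–Codd normal form. For the latter, two facts may conflict while facts agreeing on more positions do not, and our proofs depend on the absence of this behaviour. It also remains to determine which hard cases of G-AR entailment are $\Pi^p_2$-complete.

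## References

Arenas, M.; Bertossi, L.; and Chomicki, J. 1999. Consistent query answers in inconsistent databases. In *PODS*.

Bienvenu, M., and Bourgaux, C. 2020. Querying and repairing inconsistent prioritized knowledge bases: Complexity analysis and links with abstract argumentation. In *KR*.

Bourgaux, C. 2016. *Inconsistency Handling in Ontology-Mediated Query Answering*. Ph.D. thesis, University of Paris-Saclay.

Calvanese, D.; De Giacomo, G.; Lembo, D.; Lenzerini, M.; and Rosati, R. 2007. Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *J. Autom. Reasoning* 39(3).

Chomicki, J., and Marcinkowski, J. 2002. On the computational complexity of consistent query answers. arXiv:cs/0204010.

Deligkas, A.; Mertzios, G. B.; and Spirakis, P. G. 2016. On the complexity of weighted greedy matchings. arXiv:1602.05909.

Fagin, R.; Kimelfeld, B.; and Kolaitis, P. G. 2015. Dichotomies in the complexity of preferred repairs. In *PODS*.

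Feder, T., and Vardi, M. Y. 1998. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28(1).

Figueira, D.; Padmanabha, A.; Segoufin, L.; and Sirangelo, C. 2023. A simple algorithm for consistent query answering under primary keys. In *ICDT*.

Guo, H.; Jerrum, M.; and Liu, J. 2019. Uniform sampling through the Lovász local lemma. *J. ACM* 66(3).

Hannula, M. 2026. Getting to the root: A combined complexity perspective on consistent query answering. arXiv:2608.03477.

Hannula, M., and Wijsen, J. 2022. A dichotomy in consistent query answering for primary keys and unary foreign keys. In *PODS*.

Kimelfeld, B.; Livshits, E.; and Peterfreund, L. 2017. Detecting ambiguity in prioritized database repairing. In *ICDT*.

Kolaitis, P. G., and Pema, E. 2012. A dichotomy in the complexity of consistent query answering for queries with two atoms. *Inf. Process. Lett.* 112(3).

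Koutris, P., and Wijsen, J. 2017. Consistent query answering for self-join-free conjunctive queries under primary key constraints. *ACM Trans. Database Syst.* 42(2). See also arXiv:1501.07864, Theorem 2.

Koutris, P., and Wijsen, J. 2019. Consistent query answering for primary keys in logspace. In *ICDT*.

Koutris, P., and Wijsen, J. 2020. First-order rewritability in consistent query answering with respect to multiple keys. In *PODS*.

Lembo, D.; Lenzerini, M.; Rosati, R.; Ruzzi, M.; and Savo, D. F. 2010. Inconsistency-tolerant semantics for description logics. In *RR*.

Livshits, E., and Kimelfeld, B. 2017. Counting and enumerating (preferred) database repairs. In *PODS*.

Minty, G. J. 1980. On maximal independent sets of vertices in claw-free graphs. *J. Comb. Theory B* 28(3).

Nakamura, D., and Tamura, A. 2001. A revision of Minty's algorithm for finding a maximum weight stable set of a claw-free graph. *J. Oper. Res. Soc. Japan* 44(2).

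Padmanabha, A.; Segoufin, L.; and Sirangelo, C. 2024. A dichotomy in the complexity of consistent query answering for two atom queries with self-join. In *PODS*.

Staworko, S.; Chomicki, J.; and Marcinkowski, J. 2012. Prioritized repairing and consistent query answering in relational databases. *Ann. Math. Artif. Intell.* 64(2–3).

Tovey, C. A. 1984. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8(1).

## A Proofs for Section 3

Values of different variables are never compared, so we regard them as distinct. To *insert* a fact into a consistent set means to add it and remove the facts it conflicts with.

We will often use the following observation. If a map on values sends a context $N$ into $N'$ and a fact $g$ to a fact dangling in $N'$, then $g$ dangles in $N$.

**Proof of Lemma 2.** In one direction, fill the added atoms with the required constant and with the identity relation.

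Conversely, each new variable occupies one column of one original relation. For a repetition $x'$ of $x$, rename each value in that column to its partner in the added atom. For a constant, rename the value in the added atom, if there is one, to that constant. Rename all other values in the column to distinct fresh values. The added atoms are consistent, so these renamings are injective. They preserve conflicts, priorities and matches. ∎

**Proof of Lemma 7.** (1) If $G\ne R$ meets $P$, then $U_G\subseteq P\cup\mathrm{ag}(\theta,\theta')$. A key of $G$ avoiding $P$ would be shared, forcing $\theta_G=\theta'_G$, a contradiction. After resetting, every fact of the second valuation is a fact of $\theta$ or $\theta'$, and its $R$-fact is unchanged. We therefore still have a step. A match uses no dangling fact, and since $P$ is connected, it takes all its values on $P$ from the same valuation.

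(2) A fact agreeing with $\theta$ on $J_R$ joins the context. This settles contests. For a choice, the region meets $J_R$ and avoids every key in the scope.

(3) Let $f$ and $h$ agree on $K$ with the respective valuations, and give them the same fresh values on $U_R\setminus K$. They dangle because $K$ is useful, and they conflict through $K'$. Each agrees with the opposite valuation on only a proper subset of $K$. ∎

## B Proofs for Section 4

**Proof of Theorem 8.** A refutation can be guessed and checked, so entailment is in coNP. An obstruction involves boundedly many valuations and facts, and only their equalities matter, so its existence is decidable. Tractability is Theorem 18.

For hardness, we reduce satisfiability to the existence of a refutation. We use formulas with at most three literals per clause, in which each propositional letter occurs at most twice positively and at most once negatively (Tovey 1984).

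**Pieces.** A *piece* is a small instance with distinguished matches, called its *ports*. A choice or contest is a piece with a first and a second port. We fix a *link* $(\sigma,\sigma',k,k')$, a *gate*, and a *switch* with terminals $\theta_0,\theta_1,\theta_2$.

- *Fork case.* Put $G=R$. The switch is the fork. Both the link and the gate are the contest that links it.
- *Cycle case.* The link is the $R$-step of Definition 4, trimmed. The gate is a trimmed $G$-step $(\theta_0,\theta_1,f,h)$ whose region meets $U_R$. Put $Y=\Gamma_R(Z)$. Obtain $\theta_2$ from $\theta_1$ by giving fresh values to the component of $V\setminus Y$ that meets $U_R$. As in Lemma 7(1), $\theta_1,\theta_2$ are $R$-compatible. The switch consists of two pieces: a copy of the gate, and the *pair* with ports $\theta_1,\theta_2$.

In the cycle case, we may assume that the link is a contest whenever $Y$ contains a key $K'$ of $R$. Indeed, suppose it is a choice with $K$ in its scope. The set $\Gamma_R(K\cap K')$ lies in both $Y$ and $\mathrm{ag}(\sigma,\sigma')$, so it contains no key of $R$. Apply Lemma 7(3) to two valuations agreeing exactly on this set. The resulting step has scope $\{K\}$, and its region contains the old one. Trim it and use it as the link.

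Finally, a *cap* has one port and an extra $R$-fact that agrees with the port on a key in the link's scope and is fresh elsewhere. By Lemma 7, all pieces have these properties:

- (p1) conflicts occur only in $R$ and $G$;
- (p2) a fact that belongs to no port belongs to no match of the piece;
- (p3) in the cycle case, the matches are exactly the ports, and distinct ports have distinct $R$-facts.

**The network.** First subdivide every occurrence of a letter by a chain of $m$ new letters joined by implications. This preserves satisfiability, and each new letter occurs once with each sign. The constant $m$ will depend only on $Q$.

We glue ports by identifying their values, variable by variable.

- For each letter, take a switch.
- For each clause, take one gate per literal and glue their first ports. This is a *star*, with one *centre* and one *leaf* per literal.
- For each occurrence, take a link. Glue its second port to the corresponding leaf. Glue its first port to $\theta_0$ for a negative occurrence, and to $\theta_1$ or $\theta_2$ for a positive one, using each terminal at most once. Along each chain, alternate between $\theta_1$ and $\theta_2$.
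- Glue a cap to each unused terminal.

Call a variable *moving* if two ports of one piece differ on it. For each other variable, give all ports one common *base* value. Make no further identifications.

Consider the incidence graph of pieces and ports. There is an absolute constant $d$ such that every simple path of length greater than $d$ crosses a link, a gate, a switch between $\theta_0$ and $\theta_1$, and a switch between $\theta_0$ and $\theta_2$. Every moving variable changes along such a path. The girth is at least $m$. For large $m$, gluing therefore identifies no two values of one piece, and each non-base value occurs in a subtree of diameter at most $d+2$. We take $m$ so large that all balls of radius $(|Q|+2)(d+2)$ are trees.

In particular:

(L) If two facts agree on a key and have a non-base value there, then all ports on the short path between their pieces agree with them on that key.

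*There are no conflicts outside $R,G$.* Suppose two facts of another atom share a key. If they have a non-base value on it, apply (L) and (p1) along the path. Otherwise the key has no moving variable. Then (p1) shows that the atom has no moving variable, so it has only one fact.

*Matches use only facts of ports.* Let $\mu$ be a match and $T\in\{R,G\}$. Consider the atoms connected to $T$ through variables on which $\mu$ has non-base values. Their facts lie in a ball that is a tree. For a piece $\Psi$ in this ball, fold each branch hanging from a port of $\Psi$ onto that port. This maps those facts into $\Psi$ and fixes the facts of $\Psi$. Completing the remaining variables from any port gives a match of $\Psi$. Taking $\Psi$ to contain $\mu_T$, the claim follows from (p2).

*In the cycle case, each match has the same $R$- and $G$-facts as some port.* Let $\mu_R=\theta_R$ for a port $\theta$. The link's region is connected, consists of moving variables, and meets both atoms. So the folding argument for $T=R$ includes $G$. Choose $\Psi$ containing $\mu_G$ as close to $\theta$ as possible. By (p3), the folded match is the port of $\Psi$ nearest to $\theta$, so $\mu_G$ is a fact of that port. By the choice of $\Psi$, that port is $\theta$.

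In both cases, a refutation is thus a consistent set killing every port.

**Conflicts in the fork case.** Only $R$ has conflicts, so a refutation contains no $R$-fact of a port. Let $g$ be any other $R$-fact. It has a non-base value on every key. Otherwise it would share that key with all ports of its piece, which is impossible in a fork or contest. In a cap, the only shared key is in the link's scope and contains a moving variable.

Suppose $g$ shares $K$ with a port $\theta$ of its piece. In every other piece at $\theta$, the other ports differ from $\theta$ on $K$. At terminals this follows from (a) and (b). At centres and leaves it holds because $k$ and $k'$ each kill only one end of their contest.

By (L), $g$ therefore kills only ports of its own piece. Moreover, two such facts from different pieces conflict only if they kill a common port.

**Conflicts in the cycle case.** By Lemma 7(1), the ports of a gate share no key of $R$, and the ports of a link share no key of $G$. So (L) applies to all these keys.

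Consequently, $G$-conflicts stay within a switch or star. The $G$-fact of $\theta_2$ either equals that of $\theta_1$ or conflicts with nothing. Likewise, $R$-conflicts stay within a link or cap, except for a possible conflict between the $R$-facts of $\theta_1$ and $\theta_2$. Indeed, a conflict across the pair uses a key contained in $Y$, whereas the other $R$-facts of a link or cap share with its terminal only keys in the link's scope.

**From a refutation to an assignment.** Declare a letter true if its terminal $\theta_0$ is killed by its link or cap.

Each star leaves some leaf to be killed by its link. If the gate is a contest, the fact that kills the centre conflicts with the star's only killer of the corresponding leaf. If it is a choice, all $G$-facts of the star conflict pairwise, and the one that kills the centre is the fact of a leaf.

This link uses $k'$, so it does not use $k$ and does not kill its terminal. If the terminal is $\theta_0$, the letter is false and satisfies the clause.

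Suppose the terminal is $\theta_i$ with $i\in\{1,2\}$. In the fork case, the refutation contains $h_1$ or $h_2$. In the cycle case, it contains $h$ or the $R$-fact of $\theta_{3-i}$. In the latter event, $\theta_{3-i}$ can only be killed in $G$, so $h$ is present as well. Thus the switch's fact $f$ is absent, and $\theta_0$ is killed by its link or cap. The letter is true and satisfies the clause.

**From an assignment to a refutation.** Select one true literal in each clause, and use $k'$ in its link. In the star, kill all ports except the selected leaf. For choices, use the $G$-fact of that leaf. For contests, use the killer of the centre in the selected gate and the killers of the leaves in the other gates.

In the switch of a false letter, use $f$. For a true letter, use $h_1,h_2$ in the fork case. In the cycle case use $h$, together with the $R$-fact of $\theta_1$ if $Z$ is a key of $R$. This kills $\theta_1$ and $\theta_2$. Kill each remaining terminal by its cap or by $k$ in its link. Such a link was not selected.

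In the fork case, each port is killed from just one piece, so the set is consistent. In the cycle case, consistency follows from the list of conflicts above. In particular, if the $R$-facts of $\theta_1,\theta_2$ conflict, then the link is a contest, so the $R$-fact of $\theta_2$ is never used. ∎

**Proof of Theorem 9.** Suppose first that no atom is contested. If all keys of $R$ contain $J_R$, then all repairs have the same projection on $J_R$, and the choice of $R$-facts is irrelevant. If $R$ has one key, each P-repair selects a $\succ$-maximal fact for each key value, and every such selection occurs in a C-repair. Deleting the non-maximal facts of these atoms reduces X-AR to S-AR. The empty priority gives the converse reduction, for every pattern.

Now let $R$ have a useful key $K$ and another key $K'$. From a formula as in the preceding proof, build a bipartite graph with six classes of edges, in decreasing order of score.

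1. For each letter, take a path $a\,b\,c\,d\,e\,f$, with $a,c,e$ on the left.
2. For each letter, join a new left vertex $n$ to $f$.
3. For each clause, take a right vertex. Join it to $c$ for a negative occurrence, and to $a$ or $n$ for a positive one, using each of these vertices at most once.
4. Join a new left vertex $u$ to all clause vertices.
5. Join $u$ to a new right vertex $w$.
6. Join $w$ to a new left vertex $z$.

Build a matching by adding a maximal set of edges from each class in turn. After class 2, $c$ is free only if the path uses $\{ab,de\}$, and then neither $a$ nor $n$ is free. Using $\{bc,ef\}$ leaves both $a$ and $n$ free. Hence class 3 can match all clause vertices exactly when the formula is satisfiable. This happens exactly when the final matching contains $uw$ and avoids $zw$.

Encode an edge with left end $p$ and right end $r$ as an $R$-fact with a constant on $K\cap K'$, the value $p$ on $K'\setminus K$, the value $r$ on $K\setminus K'$, and $(p,r)$ elsewhere. Every other key determines both ends. So facts conflict exactly when their edges meet.

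Fill the other atoms from one valuation extending the fact of $zw$. Since $J_R\not\subseteq K$ and $z$ has degree one, only this $R$-fact joins. Entailment fails exactly when the formula is satisfiable. ∎

## C Proofs for Section 5

**Proof of Lemma 13.** The hypothesis is preserved by deleting vertices or elements.

First consider *exact* covers, in which each element is covered once. Discard vertices that cover nothing, and add an edge between vertices covering a common element. The resulting graph is claw-free. Indeed, consider three independent neighbours of a vertex $f$. If $\kappa(f)=\{A\}$, two of them avoid $A$ and violate the hypothesis. If $|\kappa(f)|=2$, one of them avoids $\kappa(f)$, and it violates the hypothesis with $h_1=h_2=f$. Using weights $|\kappa(f)|$, we can thus find exact covers in polynomial time.

For general covers, add the elements one at a time. We may then assume an independent set $S$ covering everything except an element $T$, in which every vertex covers some element alone. Let $\mathcal D$ be the set of elements covered at least twice.

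Insert a vertex $g$ covering $T$. By the hypothesis, the removed neighbours cover at most one element outside $\kappa(g)$. Suppose an element $C$ becomes uncovered.

- If $\kappa(g)=\{T\}$, exactly one vertex was removed, and it covered only $C$.
- If $\kappa(g)=\{T,B\}$, no removed vertex covers only $C$, by the hypothesis with $h_1=h_2=g$. Exactly one vertex was therefore removed, and it covered $\{B,C\}$.

In both cases, only the multiplicities of $T$ and $C$ change, $C$ was covered once, and each vertex still covers some element alone. Along any sequence of such insertions, $\mathcal D$ is unchanged and the uncovered element is outside $\mathcal D$.

Suppose an independent set $S^*$ covers everything outside $\mathcal D$. We can always insert a vertex from $S^*$. This increases $|S\cap S^*|$, so the process ends in a cover. If $g$ is the last vertex inserted, that cover is exact outside $\mathcal D\cup\kappa(g)$.

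It suffices to try each $g$ and look for an exact cover of the elements outside $\mathcal D\cup\kappa(g)$ by vertices not adjacent to $g$. If a cover exists, some attempt succeeds. Any successful attempt, together with $g$, supplies a suitable $S^*$. ∎

We now turn to token systems. Write $a_R$ for the fact of sort $R$ in an item $a$. A *position* is a pair $(S,a)$ where $S$ is consistent, contains the item $a$, and kills every other item. We call $a$ the *token*.

**Lemma 19.** *Let $(S,a)$ be a position, and obtain $S'$ by inserting a fact $f$ that kills $a$. Either $S'$ is a refutation, or $(S'\cup b,b)$ is a position for every item $b$ not killed by $S'$. If $f$ is simple, then $f\in b$. Otherwise, $b$ is apart from $a$.*

**Proof.** Every surviving item was killed by a removed fact. If $f$ is simple, the survivor's fact lies in the clique of $f$ and so equals $f$. Distinct survivors then touch, and conflict by (T1).

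If $f$ has a matching sort $R$, a survivor does not conflict with $a$ outside $R$. It is apart from $a$ by (T1). Two distinct survivors that do not conflict would also be apart, and their removed killers would violate (T2).

In either case, adding one survivor kills all the others. ∎

We call this a *move by $f$*. To *walk toward* a consistent set $S^*$ is to move by facts of $S^*$ as long as one kills the token. Each move increases $|S\cap S^*|$. The walk ends in a refutation or at a token not killed by $S^*$.

**Proof of Lemma 12.** Restrict the system to the minimal set in question. There is no refutation, and by minimality every item is the token of some position.

Suppose an item $b$ has a *rival*, meaning an item that conflicts with it in a matching sort. Fix a position $(S^*,b)$. Among positions whose token is a rival, choose $(S,a)$ maximizing $|S\cap S^*|$. We may enlarge $S$ to a maximal consistent set. Call a position *later* if its intersection with $S^*$ is larger. Later tokens are not rivals.

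(∗) *If the token of a later position touches $b$, the position contains no matching fact that kills $b$.*

To see this, move by simple facts of $b$ as long as possible. The token keeps touching $b$, and no matching fact is removed. The last token has no simple conflict with $b$ and is not a rival. By (T1), it is $b$. This proves (∗).

If $a$ conflicted with $b$ in a simple sort, moving by that fact of $b$ would contradict (∗). Hence they conflict in two matching sorts $R,R'$. A move from $(S,a)$ by an $R$-fact of $S^*$ retains $a_{R'}$. By (∗) and Lemma 19, its new token is apart from both $a$ and $b$.

Let $c$ be the token after such a move by $b_R$. Let $H$ be the set of $R$-facts of $S$ that kill $b$. It contains $a_R$ and all killers of $c$ in $S$. Fix $h\in H$ killing $c$.

Start again from $(S,a)$, move by $b_{R'}$, and walk toward $S^*$. The walk ends at $b$, so it removes $H$. Consider the first move removing some $k\in H$. Say it inserts $g\in S^*$ and changes the token from $s$ to $s'$. By (∗), $s$ is apart from $b$. By Lemma 19, it is apart from $s'$.

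If $s'$ were apart from $b$, then $g$, $k$ and a removed killer of $s'$ would violate (T2). So $s'$ touches $b$, and (∗) shows that this move removes all of $H$. In particular, $g$ conflicts with $h$ and $a_R$. By (T4), $g$ kills $c$ or equals $c_R$. The latter is impossible because $a,c$ are apart. Thus $g$ kills both $a$ and $c$.

Finally, move directly from $(S,a)$ by $g$, and let $t$ be the new token. It is apart from $a$ and $b$, and differs from $c$. The maximal set $S$ kills neither $t$ nor $c$ outside $R$, so it contains their facts outside $R$. By (T1), they are apart.

Let $h'\in S$ kill $t$. It conflicts with $g$ and does not kill $a$. Applying (T2) with $f=h'$ and $h_1=h_2=g$ shows that $h'$ kills $c$. Hence $h'\in H$. It kills the pairwise apart items $b,c,t$, contradicting (T3). ∎

**Proof of Theorem 11.**

*Tame sets.* Let $E$ be tame. Distinct touching items conflict in a simple sort, so the simple sorts alone form a token system on $E$. Split $E$ into the connected components of the touch relation. Call a component *critical* if simple facts cannot refute it. The oracle recognizes these components. It also finds simple refutations, by fixing one fact per clique in turn.

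Removing any item from a critical component makes it refutable by simple facts. Indeed, let $A$ be a minimal subset without such a refutation, and let $b\in E$ touch $a\in A$. Using only simple sorts and items of $A$, start from a position with token $a$ and move by facts of $b$. The token always touches $b$, and eventually has no conflict with it. It is then $b$, so $b\in A$. Hence $A$ is the whole component.

Different components use different cliques of simple facts. Therefore $E$ has a refutation exactly when a consistent set of matching facts kills an item in each critical component. Items in different components are apart, so (T2) and (T3) give the hypotheses of Lemma 13. We can thus find a refutation of $E$ or establish that there is none.

*Deciding from a position.* Suppose we are given a position $(S,a)$ of the whole system. Start with $E=\{a\}$ and repeat the following.

1. If $E$ is not tame, answer "refutable".
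2. If $E$ has no refutation, answer "not refutable".
3. Otherwise, walk from $(S,a)$ toward a refutation of $E$. If this refutes the whole system, answer "refutable". If not, add the final token, which is new, to $E$.

Only the first answer needs justification. If the system has no refutation, fix a minimal set of items without one. Every token belongs to that set, since a position refutes all other items. By Lemma 12, $E$ remains tame.

*Finding a position.* Given a position of a refutable system, we can also compute a refutation. For each fact $f$ killing the token, move by $f$, and delete from the system all facts conflicting with $f$ and all items killed by it. Unless this already gives a refutation, we have a position of a smaller system and can test that system. Some $f$ succeeds. We keep it and continue.

Now add the items one at a time. If a refutation $S$ of the earlier items does not kill the next item $a$, then $(S\cup a,a)$ is a position, and the preceding procedures apply. ∎

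## D Proofs for Section 6

Throughout, $Q$ has no obstruction. When $R$ is fixed, we write $\Gamma$ for $\Gamma_R$.

### D.1 A Single Atom

To *copy* some facts and valuations *over* $\theta$ is to replace, consistently, each value not taken by $\theta$ with a fresh value. If $o'$ is the copy of $o$ and $p$ is an original object, then

$$\mathrm{ag}(o',p)=\mathrm{ag}(o,p)\cap\mathrm{ag}(o,\theta).$$

Undoing the copy shows that dangling facts and their copies dangle in the enlarged context.

**Lemma 20.** *Let $\lambda\subseteq U_R$, and let $\theta_0,\theta_1,\theta_2$ be pairwise $R$-compatible and pairwise different on $\lambda$. Consider facts that dangle in their context and share with them only keys whose level contains $\lambda$. No such facts form a fork with these valuations, and no such fact kills all three.*

**Proof.** No two of the valuations share a key whose level contains $\lambda$. A fork would therefore be linked by its own first contest.

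If $f$ kills all three, copy $\theta_1,f$ over $\theta_0$, obtaining $\theta',f'$. Then $f'$ conflicts with $f$ and kills $\theta'$, but neither $\theta_1$ nor $\theta_2$. Also, $f$ does not kill $\theta'$. The valuations $\theta',\theta_1,\theta_2$ and the facts $f',f,f$ form a fork of the kind just excluded. ∎

Given a contest $(\theta,\theta',f,h)$, choose a key $K_1$ of minimal level among those shared by $f,\theta$. Choose $K_3$ likewise for $h,\theta'$, and let $K_2$ be shared by $f,h$. Then $\theta,\theta'$ agree on $Y=\Gamma(K_1\cap K_2\cap K_3)$.

Build $(\sigma,\sigma',k,k')$ with only the equalities forced by the following requirements: $\sigma,\sigma'$ agree on $Y$; $k,\sigma$ on $K_1$; $k,k'$ on $K_2$; and $k',\sigma'$ on $K_3$. This tuple maps onto the given contest, so it is a contest. We call it *generic*, with *kernel* $Y$.

Since $\mathrm{ag}(k,\sigma)\subseteq\Gamma(K_1)$, minimality shows that all keys in its scope have the level of $K_1$. The same holds at the other end for $K_3$. Both levels strictly contain $Y\cap U_R$.

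**Lemma 21.** *The two ends of a generic contest have the same level. These levels form a chain $\mu_1\subsetneq\dots\subsetneq\mu_m$, and the kernel of a generic contest of level $\mu_j$ contains $\mu_{j-1}$, where $\mu_0=\emptyset$.*

**Proof.** Let $s$ be generic, with kernel $Y$ and level $\mu$ at its first end. Let $(\theta_0,\theta_1,f,h)$ be generic, with kernel $Y'$ and end levels $\nu_0,\nu_1$. Suppose $\mu\not\subseteq Y'$ and $\nu_0,\nu_1\not\subseteq Y$. We claim that $\mu\subseteq\nu_1$.

Otherwise, let $\theta_2$ agree with $\theta_1$ on $\Gamma(\nu_1)$ and be fresh elsewhere. With $h_1=h_2=h$, we obtain a fork. No two of its valuations agree on $\mu$, which gives (a). Since $\nu_0,\nu_1\not\subseteq Y$, condition (b) holds too. So $s$ links the fork, a contradiction.

Applying the claim to one contest, in both orientations, shows that its end levels are equal. Applying it in both directions to contests with levels $\mu\ne\nu$ shows that one level is contained in the other contest's kernel. The statement follows. ∎

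**Proof of Lemma 14.** Extend each fact of $B$ to a match with the promised context. We may then speak of contests $(a,b,f,h)$ with $a,b\in B$ and $f,h\in F$. They can be recognized from conflicts alone. If inserting $f$ to kill a surviving fact $a$ revives $b$, then a removed killer $h$ of $b$ gives such a contest.

Delete from $B$ every $a$ with a killer $f$ for which no contest $(a,b,f,h)$ exists. These facts can be killed afterwards without reviving anything.

For each remaining $a$ and each killer $f$, Lemma 21 shows that the keys shared by $f,a$ have a least level $\mu_j$. Call $j$ the *rank* of $(f,a)$. Then $f$ kills every fact of $B$ agreeing with $a$ on $\mu_j$. Moreover, in every contest $(a,b,f,h)$, the facts $a,b$ agree on $\mu_{j-1}$.

Let $\beta$ be a class of remaining facts with a common value on $\mu_{j-1}$. A fact is *admissible* if it kills no member of $\beta$ with rank less than $j$. Call $\beta$ *$j$-solvable* if a consistent set of admissible facts kills it. We decide this for $j=m+1,\dots,1$. No nonempty class is $(m+1)$-solvable, and the case $j=1$ is our problem.

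Split $\beta$ by values on $\mu_j$. Call a subclass *hard* if it is not $(j+1)$-solvable. Let $\kappa(f)$ consist of the hard subclasses that the admissible fact $f$ kills with rank $j$. We claim that $\beta$ is $j$-solvable exactly when a consistent set covers all hard subclasses.

Necessity follows from the definition of hardness. For sufficiency, treat each other subclass $\gamma$ in turn. While a member of $\gamma$ survives, insert a killer from a fixed $(j+1)$-solution for $\gamma$. This killer is admissible for $\beta$ and has rank greater than $j$ on $\gamma$, so it revives nothing outside $\gamma$. The overlap with the fixed solution grows, so the process ends.

It remains to check the hypotheses of Lemma 13. Lemma 20, with $\lambda=\mu_j$, gives $|\kappa(f)|\le2$. Suppose there were a forbidden configuration $f,h_1,h_2,A,B',C$. Since $A$ is hard, some member of $A$ is killed by neither $h_1$ nor $h_2$. Similarly, $B'$ and $C$ have members not killed by $f$. These three members give a fork excluded by Lemma 20. ∎

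### D.2 Reduction to One Component

**Proof of Lemma 15.** A repair without matches contains no item, and so kills all items.

Conversely, fix a repair $r$ of the $\mathcal C$-facts that contains no item. For a repair $M\supseteq r$ of the instance, let $A(M)$ be the set of restrictions to $W$ of its matches. Choose $M$ with $A(M)$ inclusion-minimal, and suppose $t\in A(M)$. As $t$ is not an item, some repair $M^*\supseteq r$ has $t\notin A(M^*)$. Keeping $A(M)$ fixed, choose $M$ to maximize $|M\cap M^*|$.

Take a match $\theta$ of $M$ extending $t$. Some $f\in M^*$ kills $g=\theta_R$, for an unreliable $R\notin\mathcal C$. Insert $f$ and extend to a repair $M'$. Only $R$-facts change, and $M'$ has greater overlap with $M^*$. It suffices to prove $A(M')\subseteq A(M)$, since this contradicts the choice of $M$.

Work in the context formed by the other facts of $M$. Call two joining $R$-facts *equivalent* if the matches through them have the same set of restrictions to $W$. If the facts conflict, any two matches through them form a choice. Its region avoids $W$, since $R$ attacks no atom of $\mathcal C$. Exchanging the values on this region shows that the facts are equivalent. The same argument applies whenever their matches form a step of the other kind.

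Let $g'\in M'\setminus M$ join the context. We show that it is equivalent to a fact of $M$. If it conflicts with $g$, we are done. Otherwise it conflicts with a removed fact $h\ne g$, which conflicts with $f$. There are three cases.

- If $h$ joins, then $g'$ is equivalent to $h$.
- If $h$ and $f$ dangle, they give a contest between $g$ and $g'$, which is a step.
- Suppose $h$ dangles and $f$ joins. Then $f$ is equivalent to $g$. Let $h$ share $K$ with $g'$ and $K'$ with $f$. The key $K$ is useful because $h$ dangles. The facts $f,g'$ are distinct, do not conflict, and agree on $K\cap K'$. Lemma 7(3) gives a step between them.

Thus $A(M')\subseteq A(M)$. ∎

**Lemma 22.** *Any two atoms of $\mathcal C$ are joined by a sequence of mutual attacks.*

**Proof.** Write $\to$ for attacks. We first show that if $F\to G\to H$, $F\ne H$ and $G\not\to F$, then $F\to H$.

Take trimmed witnesses with regions $P,P'$. The set $P'$ avoids $U_F$. In the first step, give the second valuation fresh values on $P'$. The agreement set becomes $V\setminus(P\cup P')$. This is closed under $G$, because $P$ meets all its keys, and under every atom other than $F,G$ by Lemma 7(1). The $F$-facts are unchanged, and dangling is preserved. Both regions meet $U_G$, so we have an $F$-step with region $P\cup P'$.

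Now let $F\to G_0$ in $\mathcal C$, and take a shortest path $G_0\to\dots\to G_n=F$. For $i\le n-2$, minimality and the preceding observation give $G_{i+1}\to G_i$. Also $G_i\not\to F$ for these $i$, so induction gives $F\to G_{n-1}$. Thus $F$ and $G_0$ are joined by mutual attacks. ∎

**Proof of Lemma 16.** Let $R$ and $G\in\mathcal C$ attack each other, and take an $R$-step whose region meets $U_G$. We may assume that all keys in its scope have one level $\lambda$. For a contest, pass to a generic one. For a choice, take a key $K$ of minimal level in its scope, and valuations agreeing exactly on $\Gamma(K)$. Either operation can only enlarge the region.

Since there is no strong cycle, $\lambda\subseteq\Gamma(K')$ for every key $K'$ of $R$, and $\lambda\subseteq\Gamma(U_G)$. This proves (1).

It also gives $\lambda\subseteq J_R$. A key containing $J_R$ would contain, and therefore equal, a key in the step's scope. This contradicts Lemma 7(2), so all keys are useful. Moreover, the closure of $U_G$ under all atoms contains $U_R$. Lemma 22 now gives (2).

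If the region of a step meets $\lambda$, it meets $U_G$. Otherwise its complement would contain $\Gamma(U_G)$, by Lemma 7(1). Taking $Z$ to be a top key in Definition 4 gives (3). ∎

### D.3 Components with Several Atoms

Assume $|\mathcal C|\ge2$. Lemmas 7(3) and 16 give the following for each $R\in\mathcal C$:

$$\lambda_R\subseteq\Gamma_R(K\cap K')\quad\text{whenever $K$ is a lower key and $K'$ is any key of $R$.}\tag{1}$$

Otherwise, two valuations agreeing exactly on $\Gamma_R(K\cap K')$ would have a step with scope $\{K\}$ while differing on $\lambda_R$.

**Lemma 23.** *Let $\theta,\theta'$ be $R$-compatible and different on $\lambda_R$. Let $f,h$ be conflicting $R$-facts, where $f$ kills $\theta$ but not $\theta'$, and $h$ kills $\theta'$ but not $\theta$. Then $f$ shares a top key with $\theta$ and differs from it on $\lambda_R$. The same holds for $h,\theta'$. Moreover, $f,h$ share a top key.*

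**Proof.** Put $Y=\mathrm{ag}(\theta,\theta')$. It contains no key of $R$. Consequently, $f$ shares no key with $\theta'$, and $h$ shares none with $\theta$. Let $K_1,K_2,K_3$ be shared by $f,\theta$, by $f,h$, and by $h,\theta'$, respectively.

Suppose $f$ joins the context of $\theta,\theta'$. Its match agrees with $\theta$ on $\lambda_R$ and with $\theta'$ on $K_2\cap K_3$. By (1), $K_2$ must be a top key. But then $h$ shares $K_2$ with $\theta$, a contradiction. So $f$ dangles, and symmetrically so does $h$. We have a step, and by Lemma 16(3) we may choose $K_1,K_3$ to be top keys.

Suppose $f,h$ share no top key, so that $K_2$ is lower. Let $f'$ agree with $\theta$ on $K_2$, let $h'$ agree with $\theta'$ on $K_3$, and let $f',h'$ agree on $K_1$. Use fresh values otherwise. This is possible because $K_1\cap K_2\cap K_3\subseteq Y$. Then

$$\begin{aligned}
\mathrm{ag}(h',\theta)&=(K_1\cap K_2)\cup(K_3\cap Y)\subseteq\mathrm{ag}(h,\theta),\\
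\mathrm{ag}(f',\theta)&=K_2\cup(K_1\cap K_3\cap Y)\subseteq\mathrm{ag}(f,h),\\
\mathrm{ag}(f',\theta')&=(K_1\cap K_3)\cup(K_2\cap Y).
\end{aligned}$$

The first set contains no key, and the second contains no top key. A key $K$ in the third would satisfy $K\cap K_2\subseteq Y$, contrary to (1). Also $h'\ne\theta'_R$, since otherwise $K_1\cap K_2\subseteq Y$.

Thus $f',h'$ satisfy the hypotheses of the lemma, and by the second paragraph they form a step. Its scope has no top key, a contradiction. So $f,h$ share a top key. If $f$ agreed with $\theta$ on $\lambda_R$, then $h$ would share this key with $\theta$, which is impossible. The claim for $h,\theta'$ is symmetric. ∎

**Lemma 24.** *Let $R\in\mathcal C$. Suppose $Y$ is closed under all atoms outside $\mathcal C$, and contains $U_G$ whenever it contains a top key of $G\in\mathcal C\setminus\{R\}$. If $Y$ contains a key of some atom of $\mathcal C$, then $\lambda_R\subseteq Y$.*

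**Proof.** Suppose not. Let $\mathcal D\subseteq\mathcal C$ consist of the atoms under which $Y$ is not closed. It is nonempty by Lemma 16(2), and $\lambda_G\not\subseteq Y$ for all $G\in\mathcal D$. Write $c(Z)$ for closure under the atoms outside $\mathcal D$.

If $Z\subseteq Y$, $G\in\mathcal D$ and $\lambda_G\subseteq\Gamma_G(Z)$, then $c(Z)$ contains a key of an atom of $\mathcal D\setminus\{G\}$. Otherwise $\Gamma_G(Z)=c(Z)\subseteq Y$.

Among the keys $K\subseteq Y$ of atoms in $\mathcal D$, choose one with $c(K)$ minimal. We may assume that it is lower. Indeed, a top key would belong to $R$, and the preceding observation would supply a key of another atom in $c(K)$, necessarily lower.

Let $K$ belong to $G$, and let $Z$ be its intersection with a top key of $G$. By (1), $\Gamma_G(Z)\cap U_G=\lambda_G$, which does not contain $K$. So $c(Z)\subsetneq c(K)$. But $c(Z)$ contains a key of an atom in $\mathcal D$, contradicting minimality. ∎

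**Proof of Theorem 17.** Fix a repair $M_0$ of the atoms outside $\mathcal C$. Extend each item $t$ to a match $\theta^t$ using $M_0$. We must decide whether some repair of the $\mathcal C$-facts contains no item.

**Discarding items.** For $R\in\mathcal C$ and a value $\ell$ on $\lambda_R$, let $B_\ell$ be the set of $R$-facts of the instance with that value. Call $\ell$ *avoidable* if either:

- no context is joined by all of $B_\ell$; or
- $B_\ell$ is killed by a consistent set of facts of the instance that share no top key with $\ell$.

Both conditions can be tested in polynomial time. For the first, extend the facts of $B_\ell$ to valuations by fresh values, and repeatedly equate values as required by the keys of the other atoms. A suitable context exists exactly when no two original values are equated. If it exists, every killer that shares no top key with $\ell$ dangles in it, since a joining killer would have value $\ell$. So Lemma 14 tests the second condition.

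We may discard every item having an avoidable value. To see this, suppose a repair $r$ contains an item with an avoidable value $\ell$ in $R$. Consider the context formed by $M_0$ and the facts of $r$ outside $R$. If some $g\in B_\ell$ dangles, put $H=\{g\}$. Otherwise let $H$ witness the second condition.

While $r$ contains an item with value $\ell$, insert a killer from $H$ and extend to a repair. No fact of $H$ both shares a top key with $\ell$ and differs from it on $\lambda_R$. By Lemma 23, no item with another value is revived. The overlap with $H$ grows, so eventually all items with value $\ell$ are killed. Repeating this removes all discarded items without adding any other item.

**The token system.** For each $R\in\mathcal C$, introduce two sorts.

- The simple sort $R^s$ consists of the $R$-facts. Distinct facts conflict when they agree on $\lambda_R$.
- The matching sort $R^m$ consists of their restrictions to $\lambda_R$. Distinct restrictions conflict when they share a top key.

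A remaining item $t$ is represented by its facts $t_R$ and their restrictions.

If items $a,b$ conflict in no sort other than $R^s,R^m$, then Lemma 24 applies to $\mathrm{ag}(\theta^a,\theta^b)$. It gives the following alternative:

(†) Either $a,b$ agree on $\lambda_R$, or $\theta^a,\theta^b$ share no key of any atom of $\mathcal C$.

For (T1), suppose touching items conflict in no simple sort and at most one matching sort. By (†), they do not conflict in that sort either. Applying (†) to every atom shows that they are equal.

By (†), apart items give valuations that are $R$-compatible and different on $\lambda_R$, for every $R\in\mathcal C$. Extend the facts of $R^m$ by fresh values outside $\lambda_R$. This creates no conflict through a lower key. A fact that shares a key with a valuation but differs from it on $\lambda_R$ dangles in every context containing that valuation's other facts. Hence Lemma 20 gives (T2) and (T3).

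Suppose (T4) fails. Then $g$ shares no key with $\theta^c$. Copy $\theta^b,h$ over $\theta^c$, obtaining $\theta',h'$. The valuations $\theta^b,\theta^s,\theta'$ are pairwise $R$-compatible and different on $\lambda_R$. The fact $h'$ conflicts with $h$ and kills $\theta'$ but not $\theta^b$, while $h$ does not kill $\theta'$. Since $\mathrm{ag}(g,h')\subseteq\mathrm{ag}(g,\theta^c)$, the facts $g,h'$ do not conflict. Thus $h,g,h'$ form a fork with these valuations, contrary to Lemma 20.

**From repairs to the token system.** Let $r$ be a repair containing no item. Use its facts in the simple sorts and their restrictions in the matching sorts. This set is consistent.

For a remaining item $t$, choose $R$ with $t_R\notin r$, and let $\ell$ be its value on $\lambda_R$. Some $R$-fact of $r$ shares a top key with $\ell$. Otherwise $r$ would kill all of $B_\ell$ in the way that makes $\ell$ avoidable. This fact kills $t$ in $R^s$ or $R^m$.

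**From the token system to repairs.** Take a maximal refutation. We replace its two sorts for one atom $R$ at a time by a repair of the $R$-facts, keeping all remaining items killed.

Call an item *exposed* if the current choices outside $R$ do not kill it. By maximality, its facts outside $R$ are among these choices. Lemma 24 therefore gives (†) for any two exposed items, including after some atoms have been replaced.

For each value $\ell$ of an exposed item on $\lambda_R$, choose an $R$-fact $f_\ell$ as follows. If a selected fact of $R^m$ kills $\ell$, take a fact of the instance with that restriction. Otherwise take the selected fact of $R^s$ with value $\ell$. In both cases, $f_\ell$ kills all exposed items with value $\ell$.

Start with the empty set. While an exposed item $a$ survives, insert the fact $f$ chosen for its value. We claim that no exposed item $b$ is revived. Otherwise $b$ has a different value, and had a removed killer $h$. Lemma 23 applies to $\theta^a,\theta^b,f,h$.

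It shows that $f$ differs from $a$ on $\lambda_R$, so $f$ was chosen through $R^m$. It also shows that $h$ shares a top key with $b$ and differs from it on $\lambda_R$. By (†), $h$ cannot have the value of an exposed item, so it too was chosen through $R^m$. Finally, $f,h$ share a top key, so their restrictions are equal. Then $f$ kills $b$, a contradiction.

The process therefore kills all exposed items, and we extend its result to a repair of the $R$-facts.

**The oracle.** Given a tame set $E$ and a set $F$ of simple facts containing those of $E$, form an instance of a fixed pattern with the following atoms:

- unreliable atoms $R^s$ on $U_R$, each with the single key $\lambda_R$, containing the facts of $F$;
- reliable atoms $R^m$ on $\lambda_R$ with the top keys, containing the restrictions of the items of $E$, which are consistent by tameness;
- the atoms outside $\mathcal C$, declared reliable and containing $M_0$;
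- a reliable atom on $W$ with key $W$, containing $E$.

The restrictions to $W$ of its matches are exactly the items of $E$. It has a refutation exactly when the oracle should answer yes.

Replace each reliable atom by two identical single-key atoms for each of its keys, adding a constant column if a key is empty. In the graph of Koutris and Wijsen, these atoms have no outgoing edges, since each has a twin with the same dependency. By Lemma 24, the dependencies imply $\lambda_R\to\lambda_G$ for all $R,G\in\mathcal C$. All edges on cycles are therefore weak, and their algorithm applies. ∎

**Proof of Theorem 18.** We use induction on the number of unreliable atoms. If there are none, evaluate the pattern.

Otherwise, choose $\mathcal C$ as in Section 6. Declaring its atoms reliable leaves the steps of the other atoms unchanged and creates no obstruction. By induction, we can test in polynomial time whether an assignment on $W$ is an item, by placing just its facts in the atoms of $\mathcal C$. There are polynomially many candidates. By Lemma 15, it remains to decide whether all items can be killed.

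If $|\mathcal C|\ge2$, apply Theorems 17 and 11.

If $\mathcal C=\{R\}$, let $B$ be the set of items and $F$ the set of other $R$-facts. A consistent set killing $B$ is a subset of $F$. Consider the direct product of all repairs of the other atoms, identifying each original value with the corresponding constant tuple. This is a context, since products preserve keys. An original $R$-fact joins it exactly when it joins every factor, that is, exactly when it belongs to $B$. Lemma 14 applies and does not require constructing this context. ∎
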